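\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtcolorbox{graybox}{colback=black!6, colframe=black!6, sharp corners, boxrule=0pt}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\pref}{\mathrm{pref}}

\title{A Short Inductive Proof of the Tight Cycle-Cover Inequality\\
for Shortest Common Superstring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Shortest Common Superstring problem (SCS) asks for a string of minimum
length in which each of several given strings occurs. Chukhin, Kulikov,
Mihajlin, and Smal (2026) proved a tight inequality for optimal cycle covers
of the overlap graph, and deduced from it that the greedy algorithm for SCS is
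$3$-approximate. Their proof uses Lyndon words, deletes edges from a Rauzy
graph for every substring length, and sums the resulting bounds on the numbers
of distinct substrings.

We give a simpler, self-contained proof of the same inequality that needs none
of these tools. Its core is a two-paragraph induction that erases the
superstring one symbol at a time.
\end{abstract}

\section{Approximation Guarantees for Shortest Common Superstring}

An instance of the Shortest Common Superstring problem (SCS) is a finite set of
strings, and a solution is a string, as short as possible, in which all of them
occur. The problem is NP-hard~\cite{GMS80}. Its best known heuristic is the
greedy algorithm, which keeps merging two strings that overlap the most. Blum,
Jiang, Li, Tromp, and Yannakakis~\cite{BJLTY94} showed that this algorithm is
$4$-approximate, by means of an inequality for cycle covers. After several
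improvements~\cite{KS05,EMV22,EMV23}, Chukhin, Kulikov, Mihajlin, and
Smal~\cite{CKMS26} found the optimal form of the inequality:
\[
  O\le \OPT+W.
\]
Here $W$ is the total prefix of an optimal cycle cover, and $O$ is the overlap
lost by opening its cycles (see Section~\ref{sec:known}). The inequality gives
ratio~$3$ for the greedy algorithm and a $7/3$-approximation for SCS. Since
then, a $2$-approximation by a different algorithm has been
announced~\cite{OpenAI26}, and the ratio of the greedy algorithm has been shown
to be at least~$2.4$~\cite{CGH26}.

The proof in~\cite{CKMS26} represents every cycle by a Lyndon word. For each
length~$m$, it builds the Rauzy graph whose edges are the length-$m$ substrings
of an optimal superstring, and shows that the graph stays connected when one
edge per relevant cycle is deleted. This bounds the number of such cycles in
terms of the numbers of distinct substrings of lengths $m$ and $m-1$. A double
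count and a telescoping sum then give the inequality. The same proof appears
in~\cite{CGH26} and is adapted to reverse complements in~\cite{YS26}. A closely
related argument was used earlier by Brlek and Li~\cite{BL25} to count the
distinct squares in a word. Tomita, Guo, and~I~\cite{TGI26} present that
argument for all lengths at once: circuits with distinct smallest edges are
linearly independent, so their number is bounded by the dimension of the cycle
space of the union of all Rauzy graphs, which is given by the cyclomatic number
formula.

\subsection*{Our Contribution}

We prove the inequality by induction on the length of the superstring. The
cycle cover supplies at least $O-W$ sets of substrings of the superstring. Each
set satisfies a parity condition, and no two have the same largest element.
When the last symbol of the superstring is erased, at most one string in these
sets stops being a substring, and we can eliminate that string by giving up a
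single set. Hence there are no more sets than symbols.

The argument builds no auxiliary graph, so it needs neither connectivity nor
the dimension of a cycle space. It never counts distinct substrings. It also
does without Lyndon words and without the primitivity of cycle strings. We
prove the two standard facts about cycle covers that it does use, so the proof
depends on no outside result.

Several ideas are borrowed. The sets that we count are those of~\cite{CKMS26},
and telling such sets apart by their lexicographically extreme elements goes
back to~\cite{BL25}. In graph terms, our parity condition describes the binary
cycle space of the Rauzy graphs, so the statement of Lemma~\ref{lem:erase} is a
modulo-$2$ form of the bound in~\cite{BL25,TGI26}. What we contribute is its
direct inductive proof. Counting one symbol at a time is modeled on the bound
for distinct palindromes by Droubay, Justin, and Pirillo~\cite{DJP01}. The way
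we give up a set is one step of Gaussian elimination, with a pivot rule
familiar from persistent homology~\cite{ELZ02}.

\section{Known Facts about Cycle Covers}\label{sec:known}

This section fixes the notation and proves the two standard facts. The gray
boxes contain examples, on which no proof depends.

Throughout, the input $\mathcal S$ is a finite set of nonempty strings that is
\emph{substring-free}: none of its members occurs in another. As usual, this
loses no generality. We write $\OPT$ for the length of a shortest common
superstring of~$\mathcal S$. Strings, finite or infinite, are compared
lexicographically with respect to a fixed order of the alphabet, and $z^\infty$
stands for $zzz\dotsm$.

\subsection{Prefixes, Overlaps, and Cycle Covers}

The \emph{overlap} $\ov(s,t)$ is the longest proper suffix of~$s$ that is also
a proper prefix of~$t$. The \emph{prefix} $\pref(s,t)$ is the nonempty string
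defined by $s=\pref(s,t)\,\ov(s,t)$.

A \emph{cycle cover} splits $\mathcal S$ into disjoint directed cycles, with
self-loops allowed. For a cycle $C=(t_1,\dotsc,t_r,t_1)$, with indices read
modulo~$r$, define its \emph{cycle string}, \emph{total prefix}, and
\emph{minimum overlap} by
\[
  \tau(C)=\pref(t_1,t_2)\dotsm\pref(t_r,t_1),\qquad
  w(C)=|\tau(C)|,\qquad
  o(C)=\min_i|\ov(t_i,t_{i+1})|.
\]
A cover is \emph{optimal} if it minimizes the sum of $w(C)$ over its cycles or,
equivalently, maximizes the total overlap. We fix an arbitrary optimal
cover~$\mathcal C$ and put
\[
  W=\sum_{C\in\mathcal C}w(C),\qquad O=\sum_{C\in\mathcal C}o(C).
\]
In particular, $\mathcal C$ may be the cover considered in~\cite{CKMS26}, which
the greedy algorithm builds when it is allowed to close cycles. That cover is
optimal however ties are broken~\cite[Theorem~10]{BJLTY94}, and the edge that
closes its cycle~$C$ has overlap~$o(C)$.

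\begin{graybox}
Let $\mathcal S=\{\mathtt{aabaa},\mathtt{abab},\mathtt{baba}\}$. An optimal
cover consists of the self-loop $C_1$ at $\mathtt{aabaa}$ and the cycle
$C_2=(\mathtt{abab},\mathtt{baba},\mathtt{abab})$. Here
\[
  \tau(C_1)=\mathtt{aab},\quad w(C_1)=3,\quad o(C_1)=2;\qquad
  \tau(C_2)=\mathtt{ab},\quad w(C_2)=2,\quad o(C_2)=3.
\]
\end{graybox}

\subsection{From the Inequality to Approximation Guarantees}

Opening every cycle at an edge of minimum overlap and concatenating the merged
paths yields a superstring of length $W+O$. Since $W\le\OPT$~\cite{BJLTY94},
the task is to bound~$O$, which is done by inequalities of the form
\begin{equation}\label{eq:gamma}
  O\le\OPT+\gamma W.
\end{equation}
The coefficient $\gamma$ went from $2$~\cite{BJLTY94} to $1.5$~\cite{KS05},
$1.425$~\cite{EMV22}, $1.396$~\cite{EMV23}, and finally $1$~\cite{CKMS26}.

Two published reductions apply whenever \eqref{eq:gamma} holds for all inputs
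with a constant $\gamma\ge1$. First, the greedy algorithm is then
$(2+\gamma)$-approximate (\cite[Section~5]{BJLTY94}; see
also~\cite[Section~3.1]{EMV22}). Second, a $\delta$-approximation for the
maximum asymmetric traveling salesperson problem then gives a
$(2+(1-\delta)\gamma)$-approximation for SCS~\cite[Theorem~3.1]{EMV22}. With
$\gamma=1$ and $\delta=2/3$~\cite{KLSS05}, one obtains the ratios $3$ and
$7/3$, exactly as in~\cite{CKMS26}.

\subsection{Two Properties of Cycle Strings}

Both lemmas below go back to~\cite{BJLTY94}.

\begin{lemma}\label{lem:windows}
Let $C\in\mathcal C$. Every string of~$C$ occurs in $\tau(C)^\infty$, and every
substring of $\tau(C)^\infty$ of length at most $o(C)+1$ occurs in a string
of~$C$.
\end{lemma}

\begin{proof}
Write $\tau(C)^\infty=p_1p_2\dotsm$, where $p_i=\pref(t_i,t_{i+1})$. The string
$t_i$ is a prefix of $p_it_{i+1}$, hence of $p_ip_{i+1}t_{i+2}$, and so on.
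Thus $t_i$ occurs at the start of the block~$p_i$, and this occurrence runs
$|\ov(t_i,t_{i+1})|\ge o(C)$ symbols past the end of the block. It therefore
contains every substring of length at most $o(C)+1$ that starts in the block.
\end{proof}

\begin{lemma}\label{lem:different}
For distinct $C,D\in\mathcal C$, the strings $\tau(C)^\infty$ and
$\tau(D)^\infty$ have no common infinite suffix.
\end{lemma}

\begin{proof}
Otherwise these periodic strings have the same substrings, so by
Lemma~\ref{lem:windows} all strings of $C$ and~$D$ occur in $\tau(C)^\infty$.
List them as $t_1,\dotsc,t_r$, with occurrences starting at positions
$i_1\le\dotsb\le i_r$ of the first period. The string $t_{r+1}=t_1$ occurs
again at $i_{r+1}=i_1+w(C)$. As $\mathcal S$ is substring-free, each of these
occurrences starts and ends strictly later than the previous one, which gives
$|\pref(t_j,t_{j+1})|\le i_{j+1}-i_j$. So $C$ and~$D$ can be replaced by the
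single cycle $(t_1,\dotsc,t_r,t_1)$ of total prefix at most $w(C)$. This
contradicts the optimality of~$\mathcal C$.
\end{proof}

\section{Inductive Proof of the Optimal Inequality}

We first give the new proof that \eqref{eq:gamma} holds with $\gamma=1$. We
then recall why it fails for every smaller~$\gamma$.

\subsection{Upper Bound}

\begin{theorem}[\cite{CKMS26}]\label{thm:main}
\[O\le\OPT+W.\]
\end{theorem}

Let $E$ be a finite set of nonempty strings. For every $x\in E$, write down $x$
without its first symbol and $x$ without its last symbol. Call $E$ \emph{even}
if every string appears an even number of times on this list of $2|E|$ entries.
The symmetric difference $E\mathbin{\triangle}F$ of two even sets is even,
because the entries coming from $E\cap F$ cancel in pairs.

\begin{lemma}\label{lem:erase}
Let $E_1,\dotsc,E_k$ be nonempty even sets of substrings of a string~$u$. If
their lexicographic maxima are pairwise distinct, then $k\le|u|$.
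\end{lemma}

\begin{graybox}
Let $u=\mathtt{baabbaba}$ and $\mathtt a<\mathtt b$. The length-$3$ substrings
of $(\mathtt{aab})^\infty$ and of $(\mathtt{ab})^\infty$ form two even sets of
substrings of~$u$, shown with their maxima underlined:
\[
  E_1=\{\mathtt{aab},\mathtt{aba},\underline{\mathtt{baa}}\},\qquad
  E_2=\{\mathtt{aba},\underline{\mathtt{bab}}\}.
\]
Erasing the last symbol of~$u$ destroys the only occurrence of $\mathtt{aba}$,
which both sets contain. Still, only one set has to be given up:
$E_2\mathbin{\triangle}E_1=\{\mathtt{aab},\mathtt{baa},\underline{\mathtt{bab}}\}$
avoids $\mathtt{aba}$ and has the same maximum as~$E_2$. This set no longer
comes from a periodic string, but it is even, since its list contains each of
$\mathtt{aa}$, $\mathtt{ab}$, $\mathtt{ba}$ twice.
\end{graybox}

\begin{proof}
We use induction on~$|u|$. If $u$ is empty, then $k=0$. Otherwise, let $v$ be
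$u$ without its last symbol, and call a string \emph{lost} if it belongs to
some~$E_j$ but does not occur in~$v$. We claim that at most one string is lost.
A lost string $x\in E_j$ is a suffix of~$u$. Let $x'$ be $x$ without its first
symbol. Since $x'$ appears a second time on the list of~$E_j$, there is a
symbol~$c$ such that $x'c\in E_j$ or $cx'\in E_j\setminus\{x\}$. In both cases
$x'$ occurs in~$u$ other than at the end, so it occurs in~$v$. Thus $x$ is the
shortest suffix of~$u$ that does not occur in~$v$, which proves the claim.

If no string is lost, then $k\le|v|$ by induction. If $x$ is lost, renumber the
sets so that $E_1$ has the smallest maximum among those containing~$x$. Replace
every other set $E_j$ containing~$x$ by $E_j\mathbin{\triangle}E_1$, and
discard~$E_1$. Each new set is even and avoids~$x$. It also keeps its maximum,
because $\max E_j>\max E_1$. We are left with $k-1$ nonempty even sets of
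substrings of~$v$ with distinct maxima, so $k-1\le|v|=|u|-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $C\in\mathcal C$, let $Z(C)$ be the set of infinite suffixes of
$\tau(C)^\infty$. Its members are the strings $z^\infty$ with $z$ a rotation of
$\tau(C)$, and deleting the first symbol permutes them. For each integer $m$
with $w(C)\le m\le o(C)+1$, let $E(C,m)$ be the set of length-$m$ prefixes of
the members of~$Z(C)$. By Lemma~\ref{lem:windows}, these sets consist of
substrings of a shortest superstring~$u$. We check the two remaining hypotheses
of Lemma~\ref{lem:erase}.

\emph{The sets are even.} Since $m\ge w(C)$, different members of $Z(C)$ have
different length-$m$ prefixes. So deleting the last symbol of each string in
$E(C,m)$ lists the length-$(m-1)$ prefixes of the members of $Z(C)$, one entry
per member. Deleting the first symbol instead gives the same entries, because
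this operation permutes~$Z(C)$.

\emph{The maxima are distinct.} The maximum of $E(C,m)$ is the length-$m$
prefix of $\max Z(C)$, so it suffices to compare $E(C,m)$ with $E(D,m)$ for
$C\ne D$. Let $\alpha=\max Z(C)$ and $\beta=\max Z(D)$. They differ by
Lemma~\ref{lem:different}; say $\alpha>\beta$. Write $\beta=z^\infty$ with
$|z|=w(D)\le m$. If $\alpha$ and $\beta$ had the same length-$m$ prefix, we
would have $\alpha=z\alpha'$ with $\alpha'\in Z(C)$, and hence
$\alpha\le z\alpha$. Iterating gives
$\alpha\le z\alpha\le z^2\alpha\le\dotsb$, and so $\alpha\le z^\infty=\beta$, a
contradiction.

A cycle $C$ supplies $\max\{0,\,o(C)-w(C)+2\}$ sets, so Lemma~\ref{lem:erase}
yields
\[
  O-W\le\sum_{C\in\mathcal C}\max\{0,\,o(C)-w(C)+2\}\le|u|=\OPT.\qedhere
\]
\end{proof}

\subsection{Lower Bound}

For completeness, we verify that the coefficient of~$W$ is optimal. The
instances are those of~\cite{CKMS26}, with the index shifted by one (see
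also~\cite{YS26}), and nothing in this subsection is new.

\begin{theorem}[\cite{CKMS26}]
If $\gamma<1$, then some substring-free set of binary strings has a unique
optimal cycle cover, and this cover satisfies $O>\OPT+\gamma W$.
\end{theorem}

\begin{proof}
Take $\mathcal S=\{s_1,\dotsc,s_k\}$, where
$s_p=\mathtt 0^p\mathtt 1\mathtt 0^p\mathtt 1\mathtt 0^{p-1}$. The set is
substring-free, since $\mathtt 1\mathtt 0^p\mathtt 1$ occurs only in~$s_p$.

The suffix of $s_p$ of length $2p$ is $\mathtt 0^p\mathtt 1\mathtt 0^{p-1}$,
and it is a prefix of $s_q$ exactly when $q=p$. A longer proper suffix begins
with $\mathtt 0^j\mathtt 1\mathtt 0^p\mathtt 1$ for some $j<p$, so it is a
prefix of no~$s_q$. Thus the self-loop has strictly larger overlap than any
other edge leaving~$s_p$, and the self-loops form the only optimal cover. The
loop at $s_p$ has overlap $2p$ and prefix length $p+1$, so
\[
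  W=\sum_{p=1}^k(p+1)=\frac{k(k+3)}2,\qquad O=2W-2k.
\]
All input strings occur in
\[
  (\mathtt 0^k\mathtt 1)\,(\mathtt 0^k\mathtt 1)(\mathtt 0^{k-1}\mathtt 1)
  \dotsm(\mathtt 0^1\mathtt 1),
\]
which has length $W+k+1$. Hence $O-\OPT\ge W-3k-1$. As $W$ grows quadratically
in~$k$, this exceeds $\gamma W$ once $k$ is large enough.
\end{proof}

\section*{AI disclosure}
The proof and the text were produced by Claude, an AI model. The arguments and
examples have not been machine-checked.

\end{document}
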